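\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\W}{\omega}
\newcommand{\0}{\varnothing}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fu}{\mathfrak u}
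\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Od}{\mathrm{Od}}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\begin{center}
\LARGE A Closed Cross-Section for the Composants of $\HH^*$\\[1ex]
\large Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{\large Abstract}\end{center}

\noindent
We prove it is consistent that $\HH^*$ has $2^\fc$ composants and contains a closed copy of $\beta\W$ that meets each of them exactly once. In the same model exactly one composant is minimal, meaning it does not properly contain a dense semicontinuum. More generally the numbers of minimal and non-minimal composants can be prescribed independently. Each may be finite or $2^\fc$, provided at least one composant is minimal. The models come from a new form of countable support iteration, which extends a given $P$-filter so that it accounts for every near-coherence class but one. Finally we show that when $\fu\ge\fd$ no closed set meets each composant exactly once, and there are $2^\fc$ minimal composants.

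\section{Introduction}

An indecomposable metric continuum has $\fc$ composants \cite{Maz}, and there is no simple way to list them. Call a set a \textit{cross-section} if it has exactly one point in each composant. Solecki \cite{Sol} proved that an indecomposable metric continuum never has a Borel cross-section.

The standard non-metric indecomposable continuum is the Stone-\v Cech remainder $\HH^*$ of the half-line \cite{Bel}. Its composants correspond to the near-coherence classes of ultrafilters \cite{Mio,NCF2}. There are $2^\fc$ of them under CH \cite{Rud}, and there is only one under the principle NCF, which Blass and Shelah proved consistent \cite{BS,NCF3}. Banakh and Blass \cite{BB} showed the number is always finite or $2^\fc$. In the second case they found a closed set of $2^\fc$ points that all lie in different composants. We prove such a set can meet \textit{every} composant. That is, $\HH^*$ can have infinitely many composants and a closed cross-section (Corollary \ref{section}). This gives a complete description of the composants in a model where there are infinitely many.

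Anderson \cite{And} discovered that the composants of $\HH^*$ come in two kinds. Call a composant \textit{minimal} if it does not properly contain a dense semicontinuum. He proved the minimal composants are those whose class has no $Q$-point, and deduced that $\HH^*$ has no non-block points under NCF. This raises the problem of how the two kinds can be distributed.

Let $a$ count the non-minimal composants and $b$ the minimal ones. Laflamme and Zhu \cite{LZ} proved $b\ge1$. The pair $(a,b)$ equals $(0,1)$ under NCF and $(2^\fc,2^\fc)$ under CH. The pairs $(n,2^\fc)$ with $n$ finite occur in \cite{Miller,HHS,HHO}; see also \cite{HO} on the number of $Q$-points. Anderson quotes the pairs $(n,1)$ for finite $n$, though the published account by Mildenberger \cite{Mil} covers only $(1,1)$ and $(2,1)$. We know of no earlier model where $a$ is infinite and $b$ is finite. We show that every pair in which $a$ and $b\ge1$ are each finite or $2^\fc$ is consistent with a closed cross-section (Corollary \ref{census}). In particular the theorem of Laflamme and Zhu is sharp even when there are $2^\fc$ composants.

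The outline of the forcing comes from \cite{BS,NCF3,Mil}. One preserves a $P$-point, carries some other ultrafilters along the iteration, and makes all the rest cohere with the $P$-point. We carry along a whole closed set of ultrafilters, and the difficulty is to bring it through limit stages. For this we change the order of the iteration. Each coordinate of a condition is a tree with a marked branch, and an extension must respect the marked branches on one ground model set, the same for all coordinates. The usual preservation theorems no longer apply, so we prove what we need. Our proofs at limit stages are modelled on Shelah's proof that properness is preserved (see \cite{Abr}) and on the preservation of $P$-points in \cite{BS}. They do not depend on \cite{Mil}.

The final section shows that a closed cross-section, or a shortage of minimal composants, is only possible when $\fu<\fd$.

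\section{Notation and Terminology}

A \textit{continuum} is a compact connected Hausdorff space. A \textit{semicontinuum} is a space in which any two points lie in a common continuum. The \textit{composant} of a point is the union of the proper subcontinua through it. We write $\HH=[0,\infty)$ and $\HH^*=\beta\HH\setminus\HH$, and regard the space $\W^*$ of free ultrafilters as a closed subset of $\HH^*$.

Each $n\in\W$ is identified with $\{0,\dots,n-1\}$. The sets of even and odd numbers are $\Ev$ and $\Od$. We write $X\subseteq^*Y$ when $X\setminus Y$ is finite. All filters are proper filters on $\W$ that contain the cofinite sets. A \textit{$P$-filter} has, for any countably many of its members, a member almost contained in each. A \textit{$P$-point} is an ultrafilter with this property. The filter generated by $\cF$ and $X$ is written $\cF+X$, and $X$ is an \textit{atom} of $\cF$ if $\cF+X$ is an ultrafilter. A family of sets is \textit{hereditary} if it is closed under subsets. A set $Y$ \textit{obeys} a family $\cC$ if every finite subset of $Y$ belongs to $\cC$.

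Two ultrafilters are \textit{nearly coherent} if they have the same image under some finite-to-one map $\W\to\W$. This is an equivalence relation \cite{NCF1}. For $f\colon\W\to\W$, a set is \textit{$f$-sparse} if $f(a)<b$ for all its elements $a<b$. A \textit{$Q$-point} is an ultrafilter with an $f$-sparse member for every $f$. Finite-to-one images of $Q$-points are $Q$-points. All the continuum theory we need is in the following theorem. The first sentence is from \cite{Mio,NCF2} and the second from \cite{And}.

\begin{theorem}\label{dictionary}
Every composant of $\HH^*$ meets $\W^*$, and the intersections are exactly the near-coherence classes. A composant is minimal if and only if its class contains no $Q$-point.
\end{theorem}

Two disjoint sets are \textit{$f$-separated} if $f(a)<b$ whenever $a<b$ and one number comes from each set. Two filters are \textit{separated} if they have $f$-separated members for every $f$. The next lemma is standard \cite{NCF1,BB}.

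\begin{lemma}\label{test}
(1) Two ultrafilters are nearly coherent if and only if they are not separated.

(2) An ultrafilter that is not separated from a filter $\cF$ is nearly coherent with some ultrafilter containing $\cF$.

(3) There are $\fd$ monotone finite-to-one maps, called \textit{test maps}, such that any two nearly coherent ultrafilters have the same image under one of them.
\end{lemma}

\begin{proof}
Ultrafilters with the same image under $\pi$ have no $f$-separated members for $f(a)=\max\pi^{-1}(\pi(a))$. Conversely, given $f$, divide $\W$ into intervals $I_0<I_1<\dots$ with $f(a)<\min I_{j+2}$ for $a\in I_j$. Grouping adjacent intervals in pairs, in the two possible ways, defines two monotone finite-to-one maps. Sets whose images are disjoint under both maps are $f$-separated.

So suppose an ultrafilter $\cU$ and a filter $\cF$ have no $f$-separated members. Then for one of the two maps, say $\pi$, each $\pi[A]$ with $A\in\cU$ meets each $\pi[B]$ with $B\in\cF$. Hence $\cF$ extends to an ultrafilter with image $\pi(\cU)$. This gives (1) and (2). For (3) let $f$ range over a dominating family.
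\end{proof}

Thus the class of $\cU$ contains a $Q$-point exactly when some monotone finite-to-one image of $\cU$ is a $Q$-point.

\begin{definition}
A \textit{separated pair} $(\cE,\cF)$ consists of a $P$-point $\cE$ containing $\Ev$ and a $P$-filter $\cF$ containing $\Od$, which are separated. We always write $\cB$ for the $P$-filter $\cE\cap\cF$. The \textit{atoms of the pair} are $\Ev$ and those atoms of $\cF$ that are contained in $\Od$.
\end{definition}

\begin{lemma}\label{gap}
For any $A_0,A_1,\ldots\in\cB$ there is $Y\in\cB$ with $Y\setminus n\subseteq A_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Choose $X\in\cB$ and $f$ with $X\setminus f(a)\subseteq A_{a+1}$ for all $a$. Take $Y\subseteq X$ in $\cB$ whose even and odd parts are $f$-separated. If $a\in Y$ and the next element of $Y$ has the other parity, then $n=a+1$ works.
\end{proof}

Two hereditary families will be used to preserve separated pairs:
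\[
\cC(\Omega,X)=\{K\text{ finite}\colon K\cap\Omega\subseteq X\},\qquad
\cS(f)=\{K\text{ finite}\colon K\cap\Ev\text{ and }K\cap\Od\text{ are $f$-separated}\}.
\]
An atom $\Omega$ of the pair is an atom of $\cB$, so for each $X$ some member of $\cB$ obeys $\cC(\Omega,X)$ or $\cC(\Omega,\W\setminus X)$. Separation of $\cE$ and $\cF$ says each $\cS(f)$ is obeyed by a member of $\cB$.

For forcing and properness we follow \cite{Abr}, except that $q\le p$ means $q$ is stronger. For cardinal characteristics see \cite{Handbook}. We often omit the dots on names.

\section{Forcing with Trees}

This section describes one step of the iteration. It is a relative of the rational perfect set forcing used in \cite{NCF3}. We identify subsets of $\W$ with their characteristic functions, so a branch of a binary tree is called \textit{finite} when it is eventually zero.

\begin{definition}
Let $\cF$ be a filter containing $\Od$. The forcing $\QQ(\cF)$ consists of the nonempty trees $T\subseteq2^{<\W}$ whose branches are subsets of $\Od$, and in which every node lies both on a finite branch and on a branch belonging to $\cF$. The order is inclusion.
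\end{definition}

For $t\in T$ the nodes comparable with $t$ form a condition $T|t$. Every condition is a perfect tree. The generic branch $\mu$ is an infinite subset of $\Od$ that is not in the ground model. If $T$ is in the generic filter then so is each $T|(\mu\rs n)$.

\begin{lemma}\label{proper}
Let $N$ be a countable elementary submodel containing $\QQ(\cF)$ and a condition $T$. For any branch $x$ of $T$ there is an $N$-generic $T'\le T$ that has $x$ as a branch.
\end{lemma}

\begin{proof}
List the open dense sets in $N$ as $D_0,D_1,\dots$. For $s\in\W^{<\W}$ we choose a condition $T_s\in N$ and a branch $y_s$ of it, starting with $T_\0=T$ and $y_\0=x$. Let $t_{s^\frown i}$, for $i\in\W$, list the nodes of $T_s$ that first differ from $y_s$ at their last entry. Choose $T_{s^\frown i}\le T_s|t_{s^\frown i}$ in $N\cap D_{|s|}$. Let $y_{s^\frown i}$ be a finite branch when $i$ is even and a branch in $\cF$ when $i$ is odd.

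Let $T'$ be the set of initial segments of all the $y_s$. Each initial segment of $y_s$ lies on $y_{s^\frown i}$ for all large $i$, so $T'$ is a condition. For $s\ne\0$ the branch $y_{s'}$ passes through $t_s$ exactly when $s'$ extends $s$. Hence $T'|t_s\le T_s$. A generic branch of $T'$ differs from every $y_s$, and so passes through nodes $t_s$ with $s$ of every positive length. Therefore the generic filter meets each $N\cap D_n$.
\end{proof}

For the rest of the section $(\cE,\cF)$ is a separated pair. Let $\cW$ be a filter and $\dot\cC$ a name for a hereditary family of finite sets that contains $\0$. A \textit{state} is a tuple $(T,y,K,C)$, where $y$ is a branch of the condition $T$, the set $K$ is finite and $C\subseteq\W$, such that for every $n$ some extension of $T|(y\rs n)$ forces $K\cup(C\cap n)\in\dot\cC$. The state has \textit{type 0} if $y$ is finite and $C\in\cW$. It has \textit{type 1} if $C\in\cF$ and $C\subseteq y$.

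\begin{lemma}\label{runs}
Let $\cU$ be an ultrafilter separated from $\cF$, and let $\cW\subseteq\cU$ be a $P$-filter. Suppose that whenever $T\le T^*$ forces $K\in\dot\cC$, there are states $(T',y,K,C)$ of both types with $T'\le T$. Then there are $Y_0\in\cU$ and $Y_1\in\cF$ and an extension of $T^*$ forcing that $Y_0\cup(Y_1\cap\mu)$ obeys $\dot\cC$.
\end{lemma}

\begin{proof}
For each finite increasing sequence $s$ of integers we choose a state $(T_s,y_s,K_s,C_s)$ whose type is the parity of $|s|$. Start with $T_\0\le T^*$ and $K_\0=\0$. Put $K_{s^\frown n}=K_s\cup(C_s\cap n)$, and choose $T_{s^\frown n}\le T_s|(y_s\rs n)$ to force $K_{s^\frown n}\in\dot\cC$. Observe that $y_{s^\frown n}$ agrees with $y_s$ below $n$.

Take $X_0\in\cW$ almost contained in each $C_s$ of type 0, and $X_1\in\cF$ almost contained in each $C_s$ of type 1. Choose $f$ so that, whenever all entries of $s$ are at most $k+1$,
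\[
X_0\setminus f(k)\subseteq C_s\ \text{ and }\ y_s\subseteq f(k)\ \text{ for type 0},\qquad X_1\setminus f(k)\subseteq C_s\ \text{ for type 1}.
\]
Take $f$-separated sets $Y_0\subseteq X_0$ in $\cU$ and $Y_1\subseteq X_1$ in $\cF$. By removing finitely many points we may assume $Y_0\subseteq C_\0$, $Y_1\cap y_\0=\0$ and $\min Y_0<\min Y_1$. Divide $Y_0\cup Y_1$ into consecutive nonempty blocks $I_0<J_0<I_1<J_1<\dots$ with $I_j\subseteq Y_0$ and $J_j\subseteq Y_1$. Put $m_j=\max I_j+1$ and $n_j=\max J_j+1$.

For a finite set $u=\{j_1<\dots<j_l\}$ write $(T_u,y_u,K_u,C_u)$ for the type 0 state indexed by $(m_{j_1},n_{j_1},\dots,m_{j_l},n_{j_l})$. Put $n(u)=n_{j_l}$ and $n(\0)=0$. We claim
\begin{equation}\label{blocks}
Y_1\cap y_u=\bigcup_{j\in u}J_j,\qquad Y_0\setminus n(u)\subseteq C_u,\qquad \big(Y_0\cup(Y_1\cap y_u)\big)\cap n(u)\subseteq K_u .
\end{equation}
This holds for $u=\0$. Assume it for $u$, and let $v=u\cup\{j\}$ with $j$ above $u$. Let $s$ index the type 1 state between those of $u$ and $v$. All elements of $J_j$ exceed $f(m_j-1)$, so $J_j\subseteq C_s\subseteq y_s$. All elements of $Y_0\cup Y_1$ above $J_j$ exceed $f(n_j-1)$. So those in $Y_0$ belong to $C_v$, and none belongs to $y_v$. Finally $y_v$ agrees with $y_s$ below $n_j$ and with $y_u$ below $m_j$, while $K_v=K_u\cup(C_u\cap m_j)\cup(C_s\cap n_j)$. This proves (\ref{blocks}) for $v$.

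Let $T\subseteq T^*$ be the set of initial segments of the $y_u$. Each $y_u$ is finite. For large $j$ the branches $y_{u\cup[j,l]}$ converge, as $l\to\infty$, to a branch that agrees with $y_u$ below $m_j$ and almost contains $Y_1$. Thus $T$ is a condition.

Let $\mu$ be a generic branch of $T$, and put $u_j=\{i\le j\colon J_i\subseteq\mu\}$. If $y_v$ agrees with $\mu$ below $n_j$, then (\ref{blocks}) shows $v\cap[0,j]=u_j$. In that case $y_v$ is a branch of $T_{u_j}$ and agrees with $y_{u_j}$ below $n_j$. It follows that $T|(\mu\rs n_j)\le T_{u_j}$, so $K_{u_j}\in\cC$. It also follows that $\mu$ agrees with $y_{u_j}$ below $n_j$. Since $\mu$ is infinite, the sets $u_j$ do not stabilise. By (\ref{blocks}) arbitrarily long initial parts of $Y_0\cup(Y_1\cap\mu)$ belong to $\cC$.
\end{proof}

The first two parts of the next lemma say the separated pair survives. The third will make all other ultrafilters cohere with $\cE$.

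\begin{lemma}\label{onestep}
The following hold in the extension by $\QQ(\cF)$.
\begin{enumerate}
\item For each atom $\Omega$ of the pair and each $X\subseteq\W$ there is $C\in\cB$ such that $C\cap(\Ev\cup\mu)$ obeys $\cC(\Omega,X)$ or $\cC(\Omega,\W\setminus X)$.
\item For each $f$ there is $C\in\cB$ such that $C\cap(\Ev\cup\mu)$ obeys $\cS(f)$.
\item If $\cU$ is a ground model ultrafilter separated from $\cF$ and $g$ is a ground model function, there is $A\in\cU$ with $\mu\cap[a,g(a))=\0$ for all $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we apply Lemma \ref{runs} with $\cU=\cW=\cE$, and take $C=(Y_0\cap\Ev)\cup(Y_1\cap\Od)$.

(1) Let $\tau=0$ if $\Omega=\Ev$ and $\tau=1$ otherwise. Given $T$, choose a branch $y$ that is finite if $\tau=0$ and in $\cF$ if $\tau=1$. By K\"onig's lemma there is a set $X^*$ such that, for every $n$, some extension of $T|(y\rs n)$ forces $\dot X\cap n=X^*\cap n$. Since $\Omega$ is an atom we can choose $C$ so that $(T,y,\0,C)$ is a state of type $\tau$ for $\cC(\Omega,\dot X)$ or for $\cC(\Omega,\W\setminus\dot X)$.

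Hence any condition has an extension $T^*$ below which the same alternative occurs densely. Both families are closed under unions, so $\0$ can be replaced by any $K$ forced into the family. For a state of the other type take any suitable branch and choose $C$ disjoint from $\Omega$.

(2) Suppose $T$ forces $K\in\cS(\dot f)$. Extend $T$ to decide $\dot f$ on $K$, and let $m$ exceed these values and all elements of $K$. For type 0 use any finite branch and $C=\Ev\setminus m$. For type 1 use any branch $y\in\cF$ and $C=y\setminus m$.

(3) Fix $U\in\cU$ whose complement is in $\cF$, and let $\cW$ be the cofinite filter. Let $\dot\cC$ consist of the finite $K$ with $\mu\cap[a,g(a))=\0$ for all $a\in K\cap U$. For type 0 take a finite branch $y$ and let $C$ be the set of numbers above $y$. Then $T|(y\rs m)$ forces $C\cap n\in\dot\cC$ once $m$ is large enough. For type 1 take a branch $y\in\cF$ and $C=y\setminus U$. Lemma \ref{runs} gives $A=Y_0\cap U$.
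\end{proof}

\section{The Iteration}

Henceforth the ground model $V$ satisfies CH, and $(\cE,\cF)$ is a separated pair in $V$. We define forcings $\PP_\alpha$ for $\alpha\le\W_2$, with generic filters $G_\alpha$. Along with them we define filters $\cB_\alpha$ and $\cF_\alpha$ in $V[G_\alpha]$, and sets $\mu_\gamma$ in $V[G_{\gamma+1}]$. The lemmas of this section are proved simultaneously with the recursion.

A condition $p\in\PP_\alpha$ is a function on a countable subset of $\alpha$. Each value $p(\gamma)$ is a pair of nice $\PP_\gamma$-names $(T^p_\gamma,x^p_\gamma)$. These are forced to be a member of $\QQ(\cF_\gamma)$ and a branch of it that belongs to $\cF_\gamma$. The set $\mu_\gamma$ is the common branch of the trees $T^p_\gamma$ for $p\in G_{\gamma+1}$. For an interval $J$ of ordinals put
\[
Z^p_J=\W\setminus\bigcup\big\{x^p_\gamma\setminus\mu_\gamma\colon\gamma\in J\cap\dom p\big\},\qquad Z^p=Z^p_{[0,\alpha)}.
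\]
So $Z^p$ is the set of places where every generic branch includes what the marked branch includes. It always contains $\Ev$.

In a generic extension, for $J=[\beta,\varepsilon)$ and $Y\subseteq\W$, we write $q\preceq^Y_Jp$ to mean that each $\gamma\in J\cap\dom p$ belongs to $\dom q$ and satisfies
\begin{equation}\label{clause}
T^q_\gamma\subseteq T^p_\gamma\qquad\text{and}\qquad Y\cap Z^q_{[\beta,\gamma)}\cap x^p_\gamma\subseteq x^q_\gamma .
\end{equation}
Note that (\ref{clause}) only involves $Y$ and $G_\gamma$.

\begin{definition}
For $p,q\in\PP_\alpha$ we put $q\le p$ if $\dom p\subseteq\dom q$ and there is a single $C\in\cB$, called a \textit{witness}, such that for every $\gamma\in\dom p$ the condition $q\rs\gamma$ forces (\ref{clause}) with $\beta=0$ and $Y=C$.

The filter $\cB_\alpha$ is generated by $\cB$ and the sets $Z^p$ for $p\in G_\alpha$. We put $\cF_\alpha=\cB_\alpha+\Od$ and $\cE_\alpha=\cB_\alpha+\Ev$.
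\end{definition}

Observe that $\cE_\alpha$ is generated by $\cE$, and that $\cB_\alpha=\cE_\alpha\cap\cF_\alpha$.

\begin{lemma}\label{rules}
Let $J=[\beta,\varepsilon)$ and $\beta\le\delta\le\varepsilon$.
\begin{enumerate}
\item If $q\preceq^Y_Jp$ then $Y\cap Z^q_J\subseteq Z^p_J$.
\item The relation $\preceq^Y_J$ is transitive.
\item $q\preceq^Y_Jp$ if and only if $q\preceq^Y_{[\beta,\delta)}p$ and $q\preceq^{Y'}_{[\delta,\varepsilon)}p$, where $Y'=Y\cap Z^q_{[\beta,\delta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r\in Y\cap Z^q_J\cap x^p_\gamma$ then $r\in x^q_\gamma$ by (\ref{clause}), and so $r\in\mu_\gamma$. This proves (1). For (2) suppose $s\preceq^Y_Jq\preceq^Y_Jp$ and $r\in Y\cap Z^s_{[\beta,\gamma)}\cap x^p_\gamma$. By (1) we have $r\in Z^q_{[\beta,\gamma)}$. Hence $r\in x^q_\gamma$ and then $r\in x^s_\gamma$. Part (3) restates the definition.
\end{proof}

It follows that $\le$ is transitive, by intersecting witnesses. It also follows that $q$ forces $C\cap Z^q\subseteq Z^p$ when $C$ witnesses $q\le p$. So the sets $C\cap Z^p$ with $C\in\cB$ and $p\in G_\alpha$ form a base for $\cB_\alpha$. In particular, if $p$ forces $\dot Y\in\cB_\alpha$, there are $q\le p$ and $C\in\cB$ such that $q$ forces $C\cap Z^q\subseteq\dot Y$.

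Suppose $s\in\PP_\beta$ extends $p\rs\beta$, and write $s*p=s\cup p\rs[\beta,\alpha)$. Then $s*p\le p$, and $q\le s*p$ whenever $q\le p$ and $q\rs\beta\le s$. Thus $\PP_\beta$ is a complete suborder of $\PP_\alpha$ and restriction is a projection. We write $\PP_\alpha/G_\beta=\{p\in\PP_\alpha\colon p\rs\beta\in G_\beta\}$. As usual, a set that is dense in $\PP_\alpha$ below some $p\in\PP_\alpha/G_\beta$ has a member in $\PP_\alpha/G_\beta$ below $p$. Also $G_\beta$ can be extended to a generic filter that contains $p$.

\begin{lemma}\label{succ}
The forcing $\PP_{\gamma+1}$ is equivalent to $\PP_\gamma*\QQ(\cF_\gamma)$, with generic branch $\mu_\gamma$. Moreover $\cB_{\gamma+1}=\cB_\gamma+(\Ev\cup\mu_\gamma)$.
\end{lemma}

\begin{proof}
Consider the order preserving map $p\mapsto(p\rs\gamma,T^p_\gamma)$, defined on the dense set of conditions with $\gamma\in\dom p$. Given $(s,\dot T)$, choose a name $\dot x$ for a branch of $\dot T$ in $\cF_\gamma$. Find $s'\le s$ and $C\in\cB$ such that $s'$ forces $C\cap Z^{s'}\cap\Od\subseteq\dot x$. Append $(\dot T,\dot x)$ to $s'$. The result maps below $(s,\dot T)$, and it extends every $p$ whose image is above $(s,\dot T)$. So the map is a dense embedding.

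The last statement holds because $Z^p\supseteq Z^{p\rs\gamma}\cap(\Ev\cup\mu_\gamma)$ and $\Ev\cup\mu_\gamma\supseteq Z^p\cap(\Ev\cup x^p_\gamma)$.
\end{proof}

Given $p\in\PP_\alpha$, $\beta\le\alpha$ and $n\in\W$, replace $T^p_\gamma$ by $T^p_\gamma|(x^p_\gamma\rs n)$ for every $\gamma\ge\beta$ in $\dom p$, and keep the marked branches. The result $p^{\beta,n}$ extends $p$, agrees with $p$ below $\beta$, and forces $n\subseteq Z^p_{[\beta,\alpha)}$.

\begin{lemma}\label{conservative}
If a member of $\cF_\alpha$ obeys a family $\cC\in V$, then so does a member of $\cF$. In particular every ground model set that meets all members of $\cF$ also meets all members of $\cF_\alpha$, and $\cF_\alpha$ is a proper filter.
\end{lemma}

\begin{proof}
There are $C\in\cF$ and $p\in G_\alpha$ such that $p$ forces that $C\cap Z^p$ obeys $\cC$. The conditions $p^{0,n}$ show that $C$ obeys $\cC$. For the second statement let $\cC$ be the finite sets disjoint from the given set.
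\end{proof}

The next lemma is how we shall recognise members of the generic filter.

\begin{lemma}\label{member}
Suppose $q\in G_\alpha$ and $p\in\PP_\alpha/G_\beta$, and that $q\preceq^Y_{[\beta,\alpha)}p$ for some $Y\in\cB_\beta$. Then $p\in G_\alpha$.
\end{lemma}

\begin{proof}
We may assume $Y=C\cap Z^t$ with $C\in\cB$ and $t\in G_\beta$. Take $s\in G_\alpha$ that extends $q$, $t$ and $p\rs\beta$ and forces the stated relation. Let $C'\subseteq C$ witness all three extensions. Then $s$ forces $s\preceq^{C'}_{[0,\beta)}p$. Putting $Y'=C'\cap Z^s_{[0,\beta)}$, it also forces $Y'\subseteq Y$ and
\[
s\preceq^{Y'}_{[\beta,\alpha)}q\preceq^{Y'}_{[\beta,\alpha)}p.
\]
By Lemma \ref{rules} it forces $s\preceq^{C'}_{[0,\alpha)}p$. Each instance of (\ref{clause}) is then forced by $s\rs\gamma$. Therefore $s\le p$.
\end{proof}

\section{The Survival of the Pair}

Throughout this section $N$ is a countable elementary submodel of a large $H(\chi)$. It contains the pair, the iteration and the ordinal $\alpha$ under discussion. For $\beta\in N$, a set $Y\in V[G_\beta]$ is \textit{diagonal at $\beta$} if it belongs to $\cB_\beta$ and is almost contained in every member of $\cB_\beta\cap N[G_\beta]$. We prove the following two statements by induction on $\alpha\le\W_2$.

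\begin{description}
\item[$\Gamma(\alpha)$] Let $\beta\le\alpha$ belong to $N$ and let $q\in\PP_\beta$ be $N$-generic. Suppose $p$ and $Y$ are $\PP_\beta$-names, and $q$ forces that $p\in N\cap\PP_\alpha/G_\beta$ and that $Y$ is diagonal at $\beta$. Then there is an $N$-generic $q'\in\PP_\alpha$ with $q'\rs\beta=q$, which forces that $q'\preceq^Y_{[\beta,\alpha)}p$ and that $Y\cap Z^{q'}_{[\beta,\alpha)}$ is diagonal at $\alpha$.

\item[$\Delta(\alpha)$] $\PP_\alpha$ forces that $(\cE_\alpha,\cF_\alpha)$ is a separated pair, and that every atom of $(\cE,\cF)$ is an atom of it.
\end{description}

Both are trivial for $\alpha=0$, and $\Gamma(\alpha)$ is trivial for $\beta=\alpha$. By Lemma \ref{member} the condition $q'$ forces $p\in G_\alpha$. Taking $\beta=0$ we see that $\Gamma(\alpha)$ makes $\PP_\alpha$ proper and makes $\cB_\alpha$ a $P$-filter. So once $\Gamma(\alpha)$ is known, $\Delta(\alpha)$ only requires members of $\cB_\alpha$ that obey the families of Section 2.

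\begin{lemma}\label{successor}
$\Gamma(\gamma)$ and $\Delta(\gamma)$ imply $\Gamma(\gamma+1)$ and $\Delta(\gamma+1)$.
\end{lemma}

\begin{proof}
Apply $\Gamma(\gamma)$ to $p\rs\gamma$ to get $q_1\in\PP_\gamma$ and the diagonal set $Y_1=Y\cap Z^{q_1}_{[\beta,\gamma)}$. In $V[G_\gamma]$ let $(T,x)$ be $p(\gamma)$. If $\gamma\notin\dom p$, use instead the largest tree and $x=\Od$. Lemma \ref{proper} gives an $N[G_\gamma]$-generic $T'\le T$ with branch $x$. Form $q'$ by appending names for $T'$ and $x$ to $q_1$.

By Lemma \ref{succ} the condition $q'$ is $N$-generic, and (\ref{clause}) plainly holds at $\gamma$. Since $Y_1\subseteq^*\Ev\cup x$, the set $Y_1\setminus(x\setminus\mu_\gamma)$ is almost contained in $\Ev\cup\mu_\gamma$. It is therefore diagonal at $\gamma+1$, again by Lemma \ref{succ}. This proves $\Gamma(\gamma+1)$. Parts (1) and (2) of Lemma \ref{onestep} now give $\Delta(\gamma+1)$.
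\end{proof}

Next let $\alpha$ be a limit ordinal, and assume $\Gamma(\delta)$ and $\Delta(\delta)$ for all $\delta<\alpha$. Let $\dot\cC$ be a $\PP_\alpha$-name for a hereditary family of finite sets that contains $\0$. Below, $K$ and $L$ denote finite sets.

\begin{definition}
In $V[G_\delta]$ the triple $(p,K,Y)$ is \textit{$\delta$-feasible} if $p\in\PP_\alpha/G_\delta$ and, for each $L\subseteq Y$, some $p'\le p$ in $\PP_\alpha/G_\delta$ forces
\[
K\cup L\in\dot\cC\qquad\text{and}\qquad L\subseteq Z^p_{[\delta,\alpha)}.
\]
In $V$ the triple $(p,K,C)$ is \textit{$\delta$-ready} if $C\in\cB$ and $p\rs\delta$ forces that $(p,K,C\cap Z^p_{[0,\delta)})$ is $\delta$-feasible.

We call $\dot\cC$ \textit{abundant below $p^*$} if, whenever $\delta<\alpha$ and $p\le p^*$ forces $K\in\dot\cC$, there is a $\delta$-ready triple $(p',K,C)$ with $p'\le p$.
\end{definition}

Feasibility and readiness persist when the third entry shrinks, within $\cB$ in the case of readiness. The next lemma is the main step.

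\begin{lemma}\label{limit}
Assume the hypotheses of $\Gamma(\alpha)$ with $\beta<\alpha$. Suppose $\dot\cC,p^*\in N$ and that $\dot\cC$ is abundant below $p^*$. Suppose $q$ forces that $p\le p^*$ and that $(p,\0,Y)$ is $\beta$-feasible. Then there is $q'$ as in $\Gamma(\alpha)$ which also forces that $Y\cap Z^{q'}_{[\beta,\alpha)}$ obeys $\dot\cC$.
\end{lemma}

\begin{proof}
Let $\beta=\delta_0<\delta_1<\dots$ be cofinal in $N\cap\alpha$ and consist of members of $N$. List the open dense subsets of $\PP_\alpha$ in $N$ as $D_0,D_1,\dots$. We build $N$-generic conditions $q_j\in\PP_{\delta_j}$ with $q_{j+1}\rs\delta_j=q_j$, and $\PP_{\delta_j}$-names $p_j,K_j,Y_j$. The condition $q_j$ will force that $p_j\le p^*$ lies in $N$, that $Y_j$ is diagonal at $\delta_j$, and that $(p_j,K_j,Y_j)$ is $\delta_j$-feasible. Start with $q$, $p$, $\0$ and $Y$.

\medskip\noindent\textit{The recursion.}
Write $\delta=\delta_j$ and $\varepsilon=\delta_{j+1}$, and work in $V[G_\delta]$ with $q_j\in G_\delta$. Call $L$ \textit{admissible} if some extension of $p_j$ in $\PP_\alpha/G_\delta$ forces $K_j\cup L\in\dot\cC$ and $L\subseteq Z^{p_j}_{[\delta,\alpha)}$. By abundance we can choose such an extension $p_L\in D_j$, and $C_L\in\cB$, so that $(p_L,K_j\cup L,C_L)$ is $\varepsilon$-ready. Shrink $C_L$ so it also witnesses $p_L\le p_j$. By elementarity we make these choices in $N[G_\delta]$. Then each $p_L$ is in $N$, because $q_j$ is $N$-generic. Put
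\[
A_n=\bigcap\big\{C_L\cap Z^{p_L}_{[0,\delta)}\colon L\subseteq n\text{ is admissible}\big\}\in\cB_\delta .
\]
Apply Lemma \ref{gap} inside $N[G_\delta]$. Since $Y_j$ is diagonal, there is $n_j\ge j$ with $Y_j\setminus n_j\subseteq A_{n_j}$. By feasibility the set $L_j=Y_j\cap n_j$ is admissible. Define
\[
p_{j+1}=p_{L_j},\qquad K_{j+1}=K_j\cup L_j,\qquad Y_j'=Y_j\setminus n_j .
\]
Back in $V$, apply $\Gamma(\varepsilon)$ to $q_j$ and the names $p_{j+1}\rs\varepsilon$ and $Y'_j$. This gives $q_{j+1}$, which forces $p_{j+1}\rs\varepsilon\in G_\varepsilon$ and
\begin{equation}\label{one}
q_{j+1}\preceq^{Y'_j}_{[\delta_j,\delta_{j+1})}p_{j+1}.
\end{equation}
Put $Y_{j+1}=Y'_j\cap Z^{q_{j+1}}_{[\delta,\varepsilon)}$, which is diagonal at $\varepsilon$. By the choice of $n_j$ and Lemma \ref{rules}(1) we have $Y_{j+1}\subseteq C_{L_j}\cap Z^{p_{j+1}}_{[0,\varepsilon)}$. So readiness shows $(p_{j+1},K_{j+1},Y_{j+1})$ is $\varepsilon$-feasible. This completes the recursion.

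\medskip\noindent\textit{The limit condition.}
Let $q'=\bigcup q_j$ and suppose $q'\in G_\alpha$. The $p_j$ decrease and $p_l\rs\delta_l\in G_\alpha$ for all $l$. Hence $p_j\rs\delta_l\in G_\alpha$ for all $j$ and $l$. The domain of each $p_j$ is contained in $N$. Therefore every instance of (\ref{clause}) required by $p_{j+1}\le p_j$ is true in $V[G_\alpha]$. Since $Y'_j\subseteq C_{L_j}\cap Z^{p_{j+1}}_{[0,\delta_j)}$, Lemma \ref{rules}(3) gives
\begin{equation}\label{two}
p_{j+1}\preceq^{Y'_j}_{[\delta_j,\alpha)}p_j .
\end{equation}
The points of $L_j$ are treated separately. Let $\gamma\ge\delta_j$ lie in $\dom p_j$. Then
\begin{equation}\label{three}
\text{every branch of }T^{p_{j+1}}_\gamma\text{ contains }L_j\cap x^{p_j}_\gamma .
\end{equation}
For otherwise Lemma \ref{succ} lets us extend $G_\gamma$ to a generic filter containing $p_{j+1}$ for which $L_j\not\subseteq Z^{p_j}_{[\delta_j,\alpha)}$. This contradicts the choice of $p_{j+1}$.

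We claim $q'\preceq^{Y_j}_{[\delta_j,\delta_l)}p_j$ whenever $j\le l$. Fix $l$ and use downward induction on $j$, the case $j=l$ being empty. The claim for $j+1$, together with (\ref{one}) and Lemma \ref{rules}(3), gives
\[
q'\preceq^{Y'_j}_{[\delta_j,\delta_l)}p_{j+1}.
\]
By (\ref{two}) and transitivity the same holds with $p_j$ on the right. Each $x^{q'}_\gamma$ in question is a branch of $T^{p_{j+1}}_\gamma$. So (\ref{three}) lets us enlarge $Y'_j$ to $Y'_j\cup L_j=Y_j$. This proves the claim.

Thus $q'\preceq^{Y_j}_{[\delta_j,\alpha)}p_j$ for every $j$. The case $j=0$ is the relation required by $\Gamma(\alpha)$. By Lemma \ref{member} every $p_j$ is in $G_\alpha$. Hence $q'$ is $N$-generic and every $K_j$ belongs to $\cC$.

Put $Y^*=Y\cap Z^{q'}_{[\beta,\alpha)}$, a member of $\cB_\alpha$. Induction shows $Y^*\subseteq K_j\cup Y_j$ for all $j$. Since $Y_{j+1}$ has no element below $j$, we get $Y^*\cap j\subseteq K_{j+1}$. Therefore $Y^*$ obeys $\cC$.

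It remains to show $Y^*$ is diagonal. Any member of $\cB_\alpha\cap N[G_\alpha]$ contains a set $C\cap Z^s$ with $C\in\cB\cap N$ and $s\in G_\alpha\cap N$. The conditions that extend $s$ or are incompatible with $s$ form one of the listed dense sets. So some $p_j$ extends $s$, and after shrinking $C$ within $N$ we may assume $s=p_j$. Now $Y_j\subseteq^*C\cap Z^{p_j}_{[0,\delta_j)}$ because $Y_j$ is diagonal. Also $Y_j\cap Z^{q'}_{[\delta_j,\alpha)}\subseteq Z^{p_j}_{[\delta_j,\alpha)}$ by Lemma \ref{rules}(1). Hence $Y^*\subseteq^*C\cap Z^{p_j}$ as required.
\end{proof}

To apply Lemma \ref{limit} we must show the relevant families are abundant. For this we evaluate a name in an intermediate model while keeping a large set inside $Z^p$.

\begin{lemma}\label{interpret}
Let $\dot f$ be a $\PP_\alpha$-name for a function $\W\to\W$, let $\delta<\alpha$, and let $p\in\PP_\alpha/G_\delta$. In $V[G_\delta]$ there are $f^*\colon\W\to\W$ and $A\in\cB_\delta$ such that, for every $n$, some $p'\le p$ in $\PP_\alpha/G_\delta$ forces $\dot f\rs n=f^*\rs n$ and $A\cap n\subseteq Z^p$.
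\end{lemma}

\begin{proof}
For each finite increasing sequence $s$ we choose $p_s\le p$ in $\PP_\alpha/G_\delta$, starting with $p_\0=p$. Let $C_s$ witness $p_s\le p$ and put $A_s=C_s\cap Z^{p_s}_{[0,\delta)}\in\cB_\delta$. Given $n$, take $t\le p_s\rs\delta$ in $G_\delta$ forcing that the finite set $A_s\cap n$ is contained in $Z^{p_s}_{[0,\delta)}$. Then $t*p_s^{\delta,n}$ forces that this finite set is contained in $C_s\cap Z^{p_s}$, and so in $Z^p$. Let $p_{s^\frown n}$ be an extension in $\PP_\alpha/G_\delta$ that decides $\dot f\rs n$.

Apply Lemma \ref{gap} to the sets $\bigcap\{A_s\colon\text{all entries of }s\text{ are at most }n\}$. We get $Y\in\cB_\delta$ and $n_1<n_2<\dots$ with $Y\setminus n_m\subseteq A_{(n_1,\dots,n_m)}$ for all $m$. The conditions $p_{(n_1,\dots,n_m)}$ decrease, and their decisions define a function $f^*$. The set $A=Y\setminus n_1$ works.
\end{proof}

\begin{lemma}\label{abundant}
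(1) The family $\cS(\dot f)$ is abundant below every condition.

(2) Let $\Omega$ be an atom of $(\cE,\cF)$ and $\dot X$ a name for a subset of $\W$. Every condition has an extension below which $\cC(\Omega,\dot X)$ or $\cC(\Omega,\W\setminus\dot X)$ is abundant.
\end{lemma}

\begin{proof}
First observe how feasibility yields readiness. Suppose $(p,K,Y)$ is $\delta$-feasible in some $V[G_\delta]$, with $Y\in\cB_\delta$. Choose $s\le p\rs\delta$ and $C\in\cB$ such that $s$ forces that $(p,K,C\cap Z^s)$ is $\delta$-feasible. Then $(s*p,K,C)$ is $\delta$-ready. This is because, when $s\in G_\delta$, any extension of $p$ in $\PP_\alpha/G_\delta$ can be strengthened below $\delta$ to become an extension of $s*p$ in $\PP_\alpha/G_\delta$.

(1) Suppose $p$ forces $K\in\cS(\dot f)$, and take $f^*$ and $A$ from Lemma \ref{interpret}. By $\Delta(\delta)$ there is $Y\subseteq A$ in $\cB_\delta$ that obeys $\cS(f^*)$ and lies above $K\cup f^*[K]$. Then $(p,K,Y)$ is $\delta$-feasible.

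(2) Let $D^0_\delta$ be the set of $p$ for which some $(p,\0,C)$ is $\delta$-ready for $\cC(\Omega,\dot X)$. Define $D^1_\delta$ likewise for $\cC(\Omega,\W\setminus\dot X)$. Apply Lemma \ref{interpret} to the characteristic function of $\dot X$, obtaining sets $X^*$ and $A$. By $\Delta(\delta)$ there is $Y\subseteq A$ in $\cB_\delta$ with $Y\cap\Omega$ either contained in or disjoint from $X^*$. It follows that $D^0_\delta\cup D^1_\delta$ is dense.

Next we show $D^i_\varepsilon\subseteq D^i_\delta$ when $\delta\le\varepsilon<\alpha$. Let $(p,\0,C)$ be $\varepsilon$-ready, let $p\rs\delta\in G_\delta$, and let $L\subseteq C\cap Z^p_{[0,\delta)}\cap n$. Extend $G_\delta$ to a generic $G_\varepsilon$ containing $p^{\delta,n}\rs\varepsilon$. Then $L\subseteq C\cap Z^p_{[0,\varepsilon)}$. So some $p'\le p$ in $\PP_\alpha/G_\varepsilon$ forces that $L$ is in the family and that $L\subseteq Z^p_{[\varepsilon,\alpha)}$. Strengthen $p'\rs\varepsilon$ within $G_\varepsilon$ to force $L\subseteq Z^p_{[\delta,\varepsilon)}$ as well. The result lies in $\PP_\alpha/G_\delta$ and is what $\delta$-readiness requires.

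Now fix a condition $p_0$. If every $D^0_\delta$ is dense below $p_0$, put $p^*=p_0$. Otherwise some $p^*\le p_0$ has no extension in some $D^0_\delta$. Then it has none in $D^0_\varepsilon$ for any $\varepsilon\ge\delta$. So $D^1_\varepsilon$ is dense below $p^*$ for those $\varepsilon$, and hence for all $\varepsilon<\alpha$. In either case one family has $\delta$-ready triples $(p,\0,C)$ densely below $p^*$, for every $\delta$. The family is closed under unions, so $\0$ can be replaced by any $K$ that $p$ forces into it.
\end{proof}

\begin{theorem}\label{induction}
$\Gamma(\alpha)$ and $\Delta(\alpha)$ hold for all $\alpha\le\W_2$.
\end{theorem}

\begin{proof}
By Lemma \ref{successor} we may assume $\alpha$ is a limit. For the family of all finite sets, the conditions $p^{\delta,n}$ show that every triple with $p\in\PP_\alpha/G_\delta$ is $\delta$-feasible. So that family is abundant, and Lemma \ref{limit} gives $\Gamma(\alpha)$.

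Suppose $\dot\cC$ is any family that is abundant below some $p^*$. Take a $0$-ready triple $(p,\0,C)$ with $p\le p^*$, a model $N$ containing these objects, and $Y\subseteq C$ diagonal at $0$. Lemma \ref{limit} gives a condition forcing that $p\in G_\alpha$ and that a member of $\cB_\alpha$ obeys $\dot\cC$. Together with Lemma \ref{abundant} this proves $\Delta(\alpha)$.
\end{proof}

Since the order is not the usual one, we must also check the usual facts about cardinals.

\begin{lemma}\label{cardinals}
For $\alpha<\W_2$ the forcing $\PP_\alpha$ has a dense set of size at most $\aleph_1$, and $V[G_\alpha]$ satisfies CH. The forcing $\PP_{\W_2}$ has the $\aleph_2$-chain condition. If $\delta\le\W_2$ has uncountable cofinality, every real of $V[G_\delta]$ belongs to some $V[G_\alpha]$ with $\alpha<\delta$.
\end{lemma}

\begin{proof}
Suppose dense sets $D_\gamma\subseteq\PP_\gamma$ of size at most $\aleph_1$ are given for $\gamma<\alpha$. For each $p\in\PP_\alpha$ choose a model $N$ containing $p$ and this sequence. Let the \textit{code} of $p$ record $\dom p$ and, for each $\gamma\in\dom p$ and each statement `$t\in T^p_\gamma$' or `$n\in x^p_\gamma$', which members of $N\cap D_\gamma$ decide the statement and how. By CH there are at most $\aleph_1$ codes. Let $q\le p$ be $N$-generic. If $p'$ has the same code as $p$, then each $q\rs\gamma$ forces $p(\gamma)=p'(\gamma)$, and so $q\le p'$. Choosing one $q$ for each code gives a dense set.

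By properness each real has a name that mentions only countably many conditions from a given dense set. This gives CH in $V[G_\alpha]$. It also gives the last statement, since domains are countable.

Finally consider conditions $p_\xi$ for $\xi<\W_2$. By Fodor's lemma there is $\beta<\W_2$ with $\dom p_\xi\cap\xi\subseteq\beta\le\xi$ for $\aleph_2$ many $\xi$. Among these choose $\xi<\eta$ such that $\dom p_\xi\subseteq\eta$, and such that $p_\xi\rs\beta$ and $p_\eta\rs\beta$ have a common extension $s\in\PP_\beta$. Then $s\cup p_\xi\rs[\beta,\eta)\cup p_\eta\rs[\eta,\W_2)$ extends both $p_\xi$ and $p_\eta$.
\end{proof}

\section{The Presence of Cross-Sections}

Write $\cE'=\cE_{\W_2}$ and $\cF'=\cF_{\W_2}$. We first locate all the near-coherence classes of the final model.

\begin{theorem}\label{general}
Assume CH and let $(\cE,\cF)$ be any separated pair. Then $\PP_{\W_2}$ preserves cardinals and forces the following.
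\begin{enumerate}
\item $(\cE',\cF')$ is a separated pair, $\cE'$ is generated by $\cE$, and every atom of $\cF$ is an atom of $\cF'$.
\item Every ultrafilter is nearly coherent either with $\cE'$ or with an ultrafilter containing $\cF'$.
\item The class of $\cE'$ contains no $Q$-point.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{induction} and Lemma \ref{cardinals} give (1) and the preservation of cardinals.

(2) By Lemma \ref{test} it is enough to consider an ultrafilter $\cU$ separated from $\cF'$. Fix a name for $\cU$. For $\alpha<\W_2$ the reals of $V[G_\alpha]$ have a set of $\aleph_1$ names. So by Lemma \ref{cardinals} there is $\alpha'<\W_2$ with two properties. First, $G_{\alpha'}$ decides which of those names denote members of $\cU$. Second, each $f\in V[G_\alpha]$ has $f$-separated sets in $\cU\cap V[G_{\alpha'}]$ and $\cF_{\alpha'}$. Choose $\delta<\W_2$ of uncountable cofinality and closed under $\alpha\mapsto\alpha'$. Then $\cU\cap V[G_\delta]$ belongs to $V[G_\delta]$, where it is an ultrafilter separated from $\cF_\delta$.

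Define the finite-to-one map $\pi(n)=|\mu_\delta\cap n|$. Given $B\in\cE$, let $g(a)$ be the least element of $B$ above $a$. Lemma \ref{onestep}(3) gives $A\in\cU$ with $\pi(a)=\pi(g(a))$ for all $a\in A$. Hence $\pi[B]\in\pi(\cU)$. The sets $\pi[B]$ generate the ultrafilter $\pi(\cE')$, and so $\pi(\cU)=\pi(\cE')$.

(3) Suppose $\pi(\cE')$ is a $Q$-point, where $\pi\in V[G_\alpha]$ and $\alpha<\W_2$. For each increasing $f$ some $\pi[B]$ with $B\in\cE$ is $f$-sparse. Then $f(n)$ is less than the second element of $\pi[B]$ above $n$. So every increasing function is bounded by one from $V[G_\alpha]$. But $n\mapsto\min(\mu_\alpha\setminus n)$ is not, because every condition in $\QQ(\cF_\alpha)$ has a finite branch.
\end{proof}

It remains to choose the pair. We use Laflamme's method of $F_\sigma$ filters \cite{Laf}, written in terms of ideals. All ideals are proper and contain the finite sets, and $\mathcal P(\W)$ has the Cantor topology.

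Let $\pi$ be monotone and finite-to-one, and let $\sigma$ be a partition of $\W$ into finite intervals. Call $X$ \textit{thin} for $\pi$ and $\sigma$ if $\pi[X]$ has at most one point in each interval. The thin sets form a compact hereditary family. If $\cU$ has no thin member then $\pi(\cU)$ is not a $Q$-point.

\begin{lemma}\label{cover}
Let $\cK$ be a compact hereditary subfamily of an ideal. For all $j$ and $m$ there is $l$ such that $\pi^{-1}[m,l)$ is not covered by one member of $\cK$ together with $j$ fibres of $\pi$.
\end{lemma}

\begin{proof}
The sets that can be so covered form a compact subfamily of the ideal. If it contained every $\pi^{-1}[m,l)$, it would contain their union, which is cofinite.
\end{proof}

Fix a nonempty set $I$ of positive integers and a partition $I=I_0\cup I_1$. Put $\Omega_0=\Ev$, and partition $\Od$ into infinite sets $\Omega_i$ for $i\in I$. For $J\subseteq I$ write $\Omega(J)=\bigcup_{i\in J}\Omega_i$.

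\begin{lemma}\label{ground}
(CH) There are $P$-points $\cR_i\ni\Omega_i$ for $i\in I\cup\{0\}$ with these properties.
\begin{enumerate}
\item For $i\in I_1$ the ultrafilter $\cR_i$ is a $Q$-point. For $i\in I_0$ its class contains no $Q$-point.
\item For each $g$ there are pairwise $g$-separated sets $C_i\in\cR_i$ with $C_i\subseteq\Omega_i$.
\item $\cE=\cR_0$ and $\cF=\bigcap_{i\in I}\cR_i$ form a separated pair, and each $\Omega_i$ is an atom of it.
\end{enumerate}
\end{lemma}

\begin{proof}
We build the dual ideal of each $\cR_i$ as the union of an $\W_1$-chain of $F_\sigma$ ideals. The chain starts with the ideal generated by $\W\setminus\Omega_i$, and its members are countably generated when $i\in I_1$. At limits we take unions. At any stage the ideal is an increasing union of compact hereditary families $\cK_n$. A set outside the ideal has finite subsets outside $\cK_n$ as far out as we please, and it may be added to the dual filter. By CH we can attend to each of the following tasks at a suitable stage.

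To decide a set, add it or its complement. To find a set almost contained in members $X_0,X_1,\dots$ of the filter, add a union of finite sets $b_n\subseteq X_0\cap\dots\cap X_n$ with $b_n\notin\cK_n$. To $f$-separate two of the filters, choose such finite sets for them alternately and far apart. For $i\in I_1$ and given $f$, add an infinite $f$-sparse set almost contained in each of the countably many generators.

For $i\in I_0$ and given $\pi$, use Lemma \ref{cover} to choose $\sigma$ so that the preimage of its $n$th interval is not covered by a member of $\cK_n$ and $n$ fibres. Then $\W$ is not covered by a member of $\cK_n$ and $n$ thin sets, so we may add all thin sets to the ideal. The result is a family of pairwise separated $P$-points satisfying (1).

For (2) pick $g$-separated sets $A_{ij}\in\cR_i$ and $A_{ji}\in\cR_j$ whenever $i\ne j$. Choose $A_i\subseteq\Omega_i$ in $\cR_i$ with $A_i\subseteq A_{ij}$ for $j<i$ and $A_i\subseteq^*A_{ij}$ for $j>i$. Form $C_j$ by removing from $A_j$ all numbers up to $\max(a,g(a))$, for each of the finitely many $a\in\bigcup_{i<j}(A_i\setminus A_{ij})$.

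By (2) the filters $\cE$ and $\cF$ are separated. Clearly $\cF+\Omega_i=\cR_i$ for $i\in I$. Given $X_0,X_1,\ldots\in\cF$, choose $Y_i\in\cR_i$ almost contained in each $X_n$ and contained in $X_0\cap\dots\cap X_i$. Then $\bigcup_{i\in I}Y_i$ belongs to $\cF$ and is almost contained in each $X_n$. So $\cF$ is a $P$-filter.
\end{proof}

\begin{theorem}\label{main}
Let $I=I_0\cup I_1$ be a partition of a nonempty countable set. It is consistent that $\HH^*$ has a closed cross-section, consisting of a copy of $\beta I$ and one further point, such that the non-minimal composants are exactly those that meet the copy of $\beta I_1$.
\end{theorem}

\begin{proof}
We may assume $I$ consists of positive integers. Force over a model of CH with $\PP_{\W_2}$ for the pair in Lemma \ref{ground}. By Theorem \ref{general} each $\cR'_i=\cF'+\Omega_i$ with $i\in I$ is an ultrafilter. The $\Omega_i$ are disjoint, so the closure $S$ of $\{\cR'_i\colon i\in I\}$ is a copy of $\beta I$. The point $\cU\in S$ corresponds to the ultrafilter $\{J\subseteq I\colon\Omega(J)\in\cU\}$.

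We shall repeatedly use the separation of $\cE'$ and $\cF'$ in the following form.
\begin{quote}
$(*)$ For each $f$ in the extension there are $f$-separated sets $B\in\cE$ and $A\in\cF'$. The function $g(a)=\min\{b\in B\colon b>a\}$ lies in $V$, and $f(a)<g(a)$ for all $a\in A$.
\end{quote}

\noindent\textit{The set $S$ consists of all ultrafilters containing $\cF'$.}
It suffices to show that any $X\in\bigcap\cR'_i$ belongs to $\cF'$. Since $\cF'$ is a $P$-filter, there are $Y\in\cF'$ and an increasing $f$ with $(Y\cap\Omega_i)\setminus f(i)\subseteq X$ for all $i\in I$. Take $A$ and $g$ from $(*)$. Any $r\in A$ with $r>g(i)$ satisfies $r>f(g(i))\ge f(i)$. The set $C=\bigcup_{i\in I}\{r\in\Omega_i\colon r>g(i)\}$ lies in $V$ and belongs to $\cF$. Now $Y\cap A\cap C\subseteq X$ as required.

\medskip\noindent\textit{The set $S\cup\{\cE'\}$ is a cross-section.}
By Theorem \ref{general} it meets every class, and $\cE'$ is separated from each point of $S$. Let $\cU_0,\cU_1\in S$ be distinct. There is $J\subseteq I$ with $\Omega(J)\in\cU_0$ and $\Omega(I\setminus J)\in\cU_1$. Given $f$, take $A$ and $g$ from $(*)$. In $V$ choose pairwise $g$-separated sets $C_i$ as in Lemma \ref{ground}, and put $C=\bigcup_{i\in I}C_i\in\cF$. Then $A\cap C\cap\Omega(J)\in\cU_0$ and $A\cap C\cap\Omega(I\setminus J)\in\cU_1$ are $f$-separated. So $\cU_0$ and $\cU_1$ lie in different classes. By Theorem \ref{dictionary} we have a closed cross-section.

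\medskip\noindent\textit{If $\Omega(I_1)\in\cU\in S$ then $\cU$ is a $Q$-point.}
In the previous paragraph we can choose $C_i$ to be $g$-sparse for each $i\in I_1$. Then $A\cap C\cap\Omega(I_1)$ is an $f$-sparse member of $\cU$.

\medskip\noindent\textit{If $\Omega(I_0)\in\cU\in S$ then the class of $\cU$ has no $Q$-point.}
Suppose $\pi(\cU)$ is a $Q$-point, with $\pi$ monotone and finite-to-one. By $(*)$ there are $A\in\cF'$ and $B\in\cE$ such that no fibre of $\pi$ meets both. The map $\rho(n)=|B\cap n|$ lies in $V$ and is constant on every fibre that meets $A$. So $\rho(\cU)$ is a finite-to-one image of $\pi(\cU)$, and hence is a $Q$-point.

In $V$, each $i\in I_0$ has a function $h_i$ such that $\rho(\cR_i)$ has no $h_i$-sparse member. Let $h\in V$ eventually dominate every $h_i$. Then no $\rho(\cR_i)$ with $i\in I_0$ has an $h$-sparse member. On the other hand some $X\subseteq\Omega(I_0)$ in $\cU$ has $\rho[X]$ $h$-sparse. Since $\cU\in S$, we have $X\in\cR'_i$ for some $i\in I_0$. Thus a member of $\cF'$ obeys the ground model family $\{K\colon\rho[K\cap\Omega_i]\text{ is $h$-sparse}\}$. By Lemma \ref{conservative} so does a member of $\cF$. This gives an $h$-sparse member of $\rho(\cR_i)$, a contradiction.

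\medskip
The class of $\cE'$ has no $Q$-point by Theorem \ref{general}. Theorem \ref{dictionary} now identifies the minimal composants.
\end{proof}

Taking $I=I_1$ infinite, and recalling $|\beta\W|=2^\fc$, we get the result promised in the title.

\begin{corollary}\label{section}
It is consistent that $\HH^*$ has $2^\fc$ composants, that a closed copy of $\beta\W$ meets each of them exactly once, and that exactly one composant is minimal.
\end{corollary}

In general Theorem \ref{main} gives $|\beta I_1|$ non-minimal composants and $1+|\beta I_0|$ minimal ones. The excluded case $I=\0$ corresponds to NCF.

\begin{corollary}\label{census}
Let each of $a$ and $b$ be a finite number or $2^\fc$. The following are equivalent.
\begin{enumerate}
\item $b\ge1$.
\item It is consistent that $\HH^*$ has exactly $a$ non-minimal and $b$ minimal composants.
\item It is consistent that this happens and that $\HH^*$ has a closed cross-section.
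\end{enumerate}
\end{corollary}

Here, as throughout, we assume ZFC is consistent. The implication from (2) to (1) is the theorem of Laflamme and Zhu \cite{LZ}.

\section{The Absence of Cross-Sections}

Blass \cite{NCF1} proved that NCF implies $\fu<\fd$. We show that both conclusions of Corollary \ref{section} have the same consequence, although they allow $2^\fc$ composants. The recursions along test maps follow Banakh and Blass \cite{BB}.

Assume $\fu\ge\fd$ for the rest of the section, and list the test maps as $\pi_\xi$ for $\xi<\fd$. Aubrey \cite{Aub} proved $\mathfrak r\ge\min(\fu,\fd)$, so $\mathfrak r\ge\fd$. We use two standard consequences \cite{Handbook}.
\begin{enumerate}
\item[(a)] Given fewer than $\fd$ infinite sets, there is a partition of $\W$ into infinitely many pieces, each of which meets every given set in an infinite set.
\item[(b)] Given fewer than $\fd$ functions $h$, there is a partition of $\W$ into finite intervals such that, for each $h$, infinitely many of them contain an interval $[m,h(m)]$.
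\end{enumerate}

\begin{lemma}\label{many}
$\HH^*$ has $2^\fc$ minimal composants.
\end{lemma}

\begin{proof}
We enlarge ideals $\cI_0,\cI_1,\dots$ in $\fd$ steps, starting from the ideal of finite sets. At each step every $\cI_n$ is a directed union of fewer than $\fd$ compact hereditary families. Consider step $\xi$ and put $\pi=\pi_\xi$.

By Lemma \ref{cover} and (b) there is an interval partition $\sigma$ with the following property. For each of the compact families $\cK$ and each $j$, infinitely many intervals have a preimage that is not covered by a member of $\cK$ and $j$ fibres. By (a) we can divide the intervals into sets $P_0,P_1,\dots$, each including such intervals for every $\cK$ and $j$. Add to $\cI_n$ all thin sets and the complement of $\pi^{-1}\big[\bigcup P_n\big]$. The choice of $P_n$ keeps the ideal proper.

At the end take an ultrafilter $\cU_n$ disjoint from each $\cI_n$. For each $\xi$ the $\cU_n$ contain sets with pairwise disjoint images under $\pi_\xi$. So their closure is a copy of $\beta\W$ on which every test map is injective. Its $2^\fc$ points therefore lie in different classes. No point $\cU$ of the closure contains a thin set from any step, so no $\pi_\xi(\cU)$ is a $Q$-point. By Lemma \ref{test}(3) the class of $\cU$ has no $Q$-point.
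\end{proof}

\begin{lemma}\label{none}
$\HH^*$ has no closed cross-section.
\end{lemma}

\begin{proof}
For $\cD\in\W^*$ let $M_\cD$ be the intersection of the closures in $\beta\HH$ of the sets $\bigcup_{n\in X}[n,n+1]$ for $X\in\cD$. These are proper subcontinua that cover $\HH^*$, and $\cD\in M_\cD$. Distinct ultrafilters containing the same one of $\Ev$ and $\Od$ give disjoint continua. So each point lies in at most two of them.

Suppose $S$ is a closed cross-section. Then $S'=\{\cD\colon M_\cD\cap S\ne\0\}$ is closed in $\W^*$ and meets each class in one or two points. We build a filter in $\fd$ steps, adding one generator at each step. Let $\cG$ be the filter at step $\xi$, and put $\pi=\pi_\xi$.

The filter $\pi(\cG)$ has a base of size less than $\fd$. By (a) there are disjoint sets $X_0,X_1,X_2$ that meet each base set infinitely. By (b) there is an interval partition such that, for each base set $A$, infinitely many intervals meet all three sets $A\cap X_i$. These sets of intervals generate a filter, which we extend to an ultrafilter on the intervals. For each $i$ this is the image of some ultrafilter containing $\pi(\cG)$ and $X_i$.

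We have found three distinct nearly coherent ultrafilters containing $\pi(\cG)$. They cannot all lie in the closed set $\pi(S')=\{\pi(\cD)\colon\cD\in S'\}$. So one of them has a member $X$ that belongs to no point of $\pi(S')$. Add $\pi^{-1}[X]$ to $\cG$.

Any ultrafilter $\cU$ containing the final filter has $\pi_\xi(\cU)\notin\pi_\xi(S')$ for all $\xi$. By Lemma \ref{test}(3) its class misses $S'$, a contradiction.
\end{proof}

We combine the two lemmas.

\begin{theorem}
If $\HH^*$ has a closed cross-section, or has fewer than $2^\fc$ minimal composants, then $\fu<\fd$.
\end{theorem}

In particular CH gives infinitely many composants and no closed cross-section. By Corollary \ref{section}, the existence of a closed cross-section is therefore independent of ZFC together with the statement that $\HH^*$ has infinitely many composants.

Corollary \ref{census} concerns only values that are finite or $2^\fc$. By \cite{BB} the total $a+b$ takes no other value, but we have not proved the same for the two summands separately. Also, all our infinite cross-sections are copies of $\beta\W$. This leaves two questions.

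\begin{question}
Can the number of minimal composants of $\HH^*$ be infinite and less than $2^\fc$?
\end{question}

\begin{question}
Which infinite compact spaces can consistently occur as cross-sections of $\HH^*$?
\end{question}

\begin{thebibliography}{99}
\bibitem{Abr} U. Abraham, Proper forcing, in \textit{Handbook of Set Theory}, Springer, 2010, 333--394.
\bibitem{And} D. Anderson, Continuum without non-block points, arXiv:2007.09168.
\bibitem{Aub} J. Aubrey, Combinatorics for the dominating and unsplitting numbers, \textit{J. Symbolic Logic} 69 (2004), 482--498.
\bibitem{BB} T. Banakh and A. Blass, The number of near-coherence classes of ultrafilters is either finite or $2^\fc$, in \textit{Set Theory}, Trends in Mathematics, Birkh\"auser, 2006, 257--273.
\bibitem{Bel} D. P. Bellamy, A non-metric indecomposable continuum, \textit{Duke Math. J.} 38 (1971), 15--20.
\bibitem{NCF1} A. Blass, Near coherence of filters I: Cofinal equivalence of models of arithmetic, \textit{Notre Dame J. Formal Logic} 27 (1986), 579--591.
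\bibitem{NCF2} A. Blass, Near coherence of filters II: Applications to operator ideals, the Stone-\v Cech remainder of a half-line, order ideals of sequences, and slenderness of groups, \textit{Trans. Amer. Math. Soc.} 300 (1987), 557--581.
\bibitem{Handbook} A. Blass, Combinatorial cardinal characteristics of the continuum, in \textit{Handbook of Set Theory}, Springer, 2010, 395--489.
\bibitem{BS} A. Blass and S. Shelah, There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin-Keisler ordering may be downward directed, \textit{Ann. Pure Appl. Logic} 33 (1987), 213--243.
\bibitem{NCF3} A. Blass and S. Shelah, Near coherence of filters III: A simplified consistency proof, \textit{Notre Dame J. Formal Logic} 30 (1989), 530--538.
\bibitem{HHO} L. Halbeisen, S. Horvath and T. \"Ozalp, There may be exactly $n$ $Q$-points, arXiv:2507.15123.
\bibitem{HHS} L. Halbeisen, S. Horvath and S. Shelah, A unique $Q$-point and infinitely many near-coherence classes of ultrafilters, arXiv:2505.17960.
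\bibitem{HO} S. Horvath and T. \"Ozalp, On the number of $Q$-points, arXiv:2608.08223.
\bibitem{Laf} C. Laflamme, Forcing with filters and complete combinatorics, \textit{Ann. Pure Appl. Logic} 42 (1989), 125--163.
\bibitem{LZ} C. Laflamme and J.-P. Zhu, The Rudin-Blass ordering of ultrafilters, \textit{J. Symbolic Logic} 63 (1998), 584--592.
\bibitem{Maz} S. Mazurkiewicz, Sur les continus ind\'ecomposables, \textit{Fund. Math.} 10 (1927), 305--310.
\bibitem{Mil} H. Mildenberger, Exactly two and exactly three near-coherence classes, \textit{J. Math. Logic} 24 (2024), no.~1.
\bibitem{Miller} A. W. Miller, There are no $Q$-points in Laver's model for the Borel conjecture, \textit{Proc. Amer. Math. Soc.} 78 (1980), 103--106.
\bibitem{Mio} J. Mioduszewski, On composants of $\beta R-R$, in \textit{Proceedings of the Conference Topology and Measure I (Zinnowitz, 1974)}, Greifswald, 1978, 257--283.
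\bibitem{Rud} M. E. Rudin, Composants and $\beta N$, in \textit{Proceedings of the Washington State University Conference on General Topology}, 1970, 117--119.
\bibitem{Sol} S. Solecki, The space of composants of an indecomposable continuum, \textit{Adv. Math.} 166 (2002), 149--192.
\end{thebibliography}

\end{document}
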